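\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[margin=0.96in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{A short proof of exponential integrability in Gauss space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanisvili and Russell proved that
\begin{align*}
\log \E e^{f-\mathbb{E} f} \leq 10\, \E e^{\frac{1}{2}|\nabla f|^{2}}(1+|\nabla f|)^{-1}
\end{align*}
for the standard Gaussian measure on $\R^{n}$. We give a short self-contained proof, in every dimension and with the same constant. We run the Ornstein--Uhlenbeck flow on the two scalar functions $e^{f}$ and $e^{f}|\nabla f|$ and complete a square. The implicit function, the Monge--Amp\`ere equation and the Hessian estimates of the original proof are not needed, and no isoperimetric or log-Sobolev inequality is used.
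\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a standard Gaussian vector in $\R^{n}$. An inequality of Bobkov--G\"otze \cite{BG} controls $\E e^{f(X)-\mathbb{E}f(X)}$ by a power of $\E e^{\alpha|\nabla f(X)|^{2}}$ for each $\alpha>1/2$, with an exponent that blows up as $\alpha\to 1/2$. The same paper reports Talagrand's observation that $e^{f(X)}$ remains integrable at the endpoint. Ivanisvili--Russell \cite[Theorem 1.1]{IR} made this quantitative, and gained a factor $(1+|\nabla f|)^{-1}$. Their theorem, stated for $f\in C_{0}^{\infty}(\R^{n})$, is the inequality between the first and last terms of (\ref{main}) below. The purpose of this note is to give it a simpler proof.

\begin{theorem}\label{thm}
Let $n\geq 1$ and $X\sim\mathcal{N}(0,\mathrm{I}_{n\times n})$. Every bounded Lipschitz $f:\R^{n}\to\R$ satisfies
\begin{align}\label{main}
\log \E e^{f(X)-\mathbb{E}f(X)}
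\leq 5\, \E \frac{e^{\frac12|\nabla f(X)|^{2}}-1}{|\nabla f(X)|}
\leq 10\, \E \frac{e^{\frac12|\nabla f(X)|^{2}}}{1+|\nabla f(X)|},
\end{align}
where the middle quotient is read as $0$ when $\nabla f(X)=0$.
\end{theorem}

As noted in \cite{IR}, truncations of $f(x)=x^{2}/2$ on the line show that the last denominator cannot be raised to a power greater than $1$. The log-concave version in \cite{IR} follows by transport, as it does there.

\begin{corollary}\label{cor}
Suppose that $Y$ has density $e^{-u}$ on $\R^{n}$, where $\mathrm{Hess}\,u\geq R\,\mathrm{I}_{n\times n}$ and $R>0$. Then for $f\in C_{0}^{\infty}(\R^{n})$,
\begin{align*}
\log \E e^{f(Y)-\mathbb{E}f(Y)} \leq 10\,\E e^{\frac{1}{2R}|\nabla f(Y)|^{2}}\bigl(1+R^{-1/2}|\nabla f(Y)|\bigr)^{-1}.
\end{align*}
\end{corollary}

We know of two earlier routes to such an estimate. The proof in \cite{IR} follows $M(g,|\nabla g|)$ along the heat flow, where $M(x,y)=\log x+F_{*}(y/x)$ and $F_{*}$ is defined implicitly through the Gaussian distribution function. One establishes the regularity of $F_{*}$, checks that $M$ solves a degenerate Monge--Amp\`ere equation, and deduces monotonicity from a matrix condition by a Bochner-type computation. That condition comes from Ivanisvili--Volberg \cite{IV}, and was carried over to general Markov diffusions by Duggal--Malliaris--Melbourne--Roberto \cite{DMMR}. The second route, due to Barki--Bobkov--Bou Dagher--Roberto \cite{BBBR}, reduces the problem to a half-line by Ehrhard's rearrangement, which rests on Gaussian isoperimetry, and then uses convex duality. It gives the integrand $8e^{|\nabla f|^{2}/2}(1+|\nabla f|^{2}/2)^{-1/2}$, hence the constant $8\sqrt{3}$ in place of $10$. For related Moser-type inequalities see Cianchi--Musil--Pick \cite{CMP}.

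Our proof is a semigroup argument in the manner of Bakry--\'Emery \cite{BE}, and it takes the shape $\log x+F(y/x)$ from \cite{IR}. With $P_{t}$ the Ornstein--Uhlenbeck semigroup, we show that
\begin{align}\label{defA}
A(t):=\E\left[\log P_{t}e^{f}+F\left(\frac{e^{-t}P_{t}(e^{f}|\nabla f|)}{P_{t}e^{f}}\right)\right](X)
\end{align}
is nonincreasing, where
\begin{align}\label{defF}
F(s):=\int_{0}^{s}\bigl(4e^{y^{2}/2}-y^{2}-3\bigr)\,dy .
\end{align}
Comparing $t=\infty$ with $t=0$ then gives
\begin{align}\label{key}
\log\E e^{f(X)}\leq \E f(X)+\E F(|\nabla f(X)|).
\end{align}

Two changes make the argument short. First, the length of the gradient in (\ref{defA}) is taken \emph{before} the semigroup is applied. We therefore never differentiate a gradient, and the computation is the same in all dimensions. Second, an inequality is enough where \cite{IR} solves a nonlinear equation, and it follows from two \emph{linear} conditions on $F$ that can be checked at sight. The first device has classical antecedents: the bound $|\nabla P_{t}g|\leq e^{-t}P_{t}|\nabla g|$ drives the semigroup proof of the log-Sobolev inequality \cite{BGL}, and the gradient is treated as a separate martingale in the proofs of Bobkov's inequality in \cite{CHL, BM}.

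Section~\ref{proof} contains the whole proof. In Section~\ref{remarks} we explain the choice of $F$, and show that the same computation yields the finer inequality of \cite{IR}, namely (\ref{key}) with $F_{*}$ in place of $F$.

\section{Proof of Theorem~\ref{thm} and Corollary~\ref{cor}}\label{proof}

\subsection{Step 1. The explicit function $F$}

\begin{lemma}\label{lemF}
For all $s\geq 0$ the function (\ref{defF}) satisfies
\begin{gather}
F'(s)\geq 2s, \qquad F''(s)-sF'(s)\geq 2s^{2}, \label{lin}\\
F(s)\leq 5\,\frac{e^{s^{2}/2}-1}{s}\leq 10\,\frac{e^{s^{2}/2}}{1+s}. \label{growth}
\end{gather}
\end{lemma}

\begin{proof}
Since $e^{s^{2}/2}\geq 1+s^{2}/2$, we have $F'(s)\geq 1+s^{2}\geq 2s$. Also $F''(s)-sF'(s)=s(1+s^{2})\geq 2s^{2}$. For the first inequality in (\ref{growth}), compare term by term the series
\begin{align*}
F(s)&=s+\frac{s^{3}}{3}+\sum_{j\geq 2}\frac{4}{2j+1}\cdot\frac{s^{2j+1}}{2^{j}j!},\\
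5\,\frac{e^{s^{2}/2}-1}{s}&=\frac{5s}{2}+\frac{5s^{3}}{8}+\sum_{j\geq 2}\frac{5}{2j+2}\cdot\frac{s^{2j+1}}{2^{j}j!}.
\end{align*}
The second holds because $1-e^{-s^{2}/2}\leq\min\{1,s\}\leq 2s/(1+s)$.
\end{proof}

\subsection{Step 2. Completing a square}

For bounded measurable $h$ and $t>0$ let
\begin{align*}
P_{t}h(x)=\E h\bigl(e^{-t}x+\sqrt{1-e^{-2t}}\,X\bigr), \qquad L=\Delta-x\cdot\nabla, \qquad \D=L-\partial_{t}.
\end{align*}
Differentiating the Gaussian kernel shows that $P_{t}h$ is smooth, that $\D P_{t}h=0$, and that each $x$-derivative of $P_{t}h$ is bounded, uniformly for $t$ away from $0$.

Fix a bounded Lipschitz $f$, and define functions of $(t,x)\in(0,\infty)\times\R^{n}$ by
\begin{align*}
a=P_{t}e^{f}, \qquad b=e^{-t}P_{t}(e^{f}|\nabla f|), \qquad v=\log a, \qquad r=b/a .
\end{align*}

\begin{lemma}\label{lemD}
We have $\D(v+F(r))\geq 0$.
\end{lemma}

\begin{proof}
From $\nabla a=e^{-t}P_{t}(e^{f}\nabla f)$ we get $|\nabla a|\leq b$. Next, $\D a=0$ and $\D b=b$, so the product rule gives $b=\D(ar)=a\,\D r+2\nabla a\cdot\nabla r$. Hence
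\begin{align}\label{three}
|\nabla v|\leq r, \qquad \D v=-|\nabla v|^{2}, \qquad \D r=r-2\nabla v\cdot\nabla r .
\end{align}
Put $z=|\nabla r|$. Using the chain rule, then (\ref{three}) with $F'\geq 0$, and finally (\ref{lin}), we find
\begin{align}
\D(v+F(r))&=\D v+F'(r)\,\D r+F''(r)z^{2}\nonumber\\
&\geq -r^{2}+rF'(r)(1-2z)+F''(r)z^{2}\label{quad}\\
&=-r^{2}+rF'(r)(1-z)^{2}+\bigl(F''(r)-rF'(r)\bigr)z^{2}\nonumber\\
&\geq r^{2}\bigl(-1+2(1-z)^{2}+2z^{2}\bigr).\nonumber
\end{align}
The last expression equals $r^{2}(1-2z)^{2}$.
\end{proof}

\subsection{Step 3. Integrating along the flow}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $w=v+F(r)$, so that $A(t)=\E w(t,X)$. Note that
\begin{align*}
|v|\leq\|f\|_{\infty} \qquad\text{and}\qquad 0\leq r\leq e^{-t}\|\nabla f\|_{\infty}.
\end{align*}
Thus $w$ is bounded. For $t$ in a compact subset of $(0,\infty)$, its first two $x$-derivatives are bounded as well, and $|\partial_{t}w|\leq C(1+|x|)$. So we may differentiate under the expectation, and Gaussian integration by parts gives $\E Lw(t,X)=0$. By Lemma~\ref{lemD},
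\begin{align*}
A'(t)=-\E \D w(t,X)\leq 0 .
\end{align*}
As $t\to 0$ we have $P_{t}h(X)\to h(X)$ in $L^{2}$ for every bounded $h$, so $w(t,X)\to f(X)+F(|\nabla f(X)|)$ in probability. As $t\to\infty$ we have $a\to\E e^{f(X)}$ and $r\to 0$ pointwise, so $w\to\log\E e^{f(X)}$. Bounded convergence now yields (\ref{key}), and (\ref{growth}) turns (\ref{key}) into (\ref{main}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Caffarelli's contraction theorem \cite{Caf} states that, under our hypothesis on $u$, there is an $R^{-1/2}$-Lipschitz map $T:\R^{n}\to\R^{n}$ such that $T(X)$ has the law of $Y$. The function $f\circ T$ is bounded and Lipschitz, and $|\nabla(f\circ T)|\leq R^{-1/2}|\nabla f|\circ T$ almost everywhere. Since $F$ is increasing, (\ref{key}) gives
\begin{align*}
\log\E e^{f(Y)-\mathbb{E}f(Y)}\leq \E F\bigl(R^{-1/2}|\nabla f(Y)|\bigr),
\end{align*}
and we conclude by (\ref{growth}).
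\end{proof}

\section{Concluding remarks}\label{remarks}

The conditions (\ref{lin}) account for the form of the theorem. Since
\begin{align*}
F''-sF'=e^{s^{2}/2}\bigl(e^{-s^{2}/2}F'\bigr)',
\end{align*}
taking $F''-sF'$ to be a polynomial forces $F'=O(e^{s^{2}/2})$, and one more integration produces the factor $1/s$. The function (\ref{defF}) is the solution of $F''-sF'=s+s^{3}$ with $F(0)=0$ and $F'(0)=1$. The idea of looking for an explicit supersolution appears at the end of \cite{IR}, where the candidate $Ce^{s^{2}/2}(1+s)^{-1}$ is found to fail for every $C>0$. That candidate decreases near the origin. It is enough, however, to have a supersolution lying below it.

Boundedness of $f$ is only a convenience. Let $f$ be locally Lipschitz with $\E|f(X)|<\infty$ and $\E F(|\nabla f(X)|)<\infty$. Put $\psi_{N}(x)=\max\{N-|x|,0\}$ and $f_{N}=\max\{-\psi_{N},\min\{f,\psi_{N}\}\}$. These functions are bounded and Lipschitz, they agree with $f$ on any given ball for large $N$, and they satisfy $|f_{N}|\leq|f|$ and $|\nabla f_{N}|\leq\max\{|\nabla f|,1\}$ almost everywhere. Fatou's lemma on the left of (\ref{key}) and dominated convergence on the right extend (\ref{key}), and with it (\ref{main}), to $f$.

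Finally, although Theorem~\ref{thm} does not require it, Steps 2 and 3 also work for the function $F_{*}$ of \cite{IR}. It is defined by
\begin{align*}
F_{*}(s)=\int_{0}^{s}e^{k((k')^{-1}(y))}\,dy, \qquad k(\theta)=\log\int_{0}^{\infty}e^{\lambda\theta-\lambda^{2}/2}\,d\lambda .
\end{align*}
Here $k'$ and $k''$ are the mean and the variance of a $\mathcal{N}(\theta,1)$ variable conditioned to be positive, so $k'$ is an increasing diffeomorphism of $\R$ onto $(0,\infty)$. Thus $F_{*}$ is smooth and increasing on $(0,\infty)$, with $F_{*}(0+)=0$. Integration by parts gives $k'=\theta+e^{-k}$, whence $k''=1-k'e^{-k}$. At $r=k'(\theta)$ we have $F_{*}'(r)=e^{k}$ and $F_{*}''(r)=re^{k}/k''$, so the right side of (\ref{quad}) becomes
\begin{align*}
re^{k}\Bigl(k''-2z+\frac{z^{2}}{k''}\Bigr)=\frac{re^{k}}{k''}\,(z-k'')^{2}\geq 0 .
\end{align*}
To avoid any question of regularity at the origin, replace $|\nabla f|$ by $|\nabla f|+\varepsilon$ in the definition of $b$. This preserves (\ref{three}) and ensures $r\geq\varepsilon e^{-t}$. Running Step 3 and letting $\varepsilon\to 0$ gives (\ref{key}) for $F_{*}$.

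\end{document}
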